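\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathrsfs,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\def\R{\mathbb{R}}
\def\LL{\mathscr{L}}
\def\ep{\varepsilon}

\begin{document}
\title[Reflection symmetry and boundary regularity]{Reflection symmetry and optimal boundary regularity for kinetic equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of kinetic Fokker-Planck equations with inflow data are known to be $C^{1/2}$ at the grazing set when the diffusion matrix is H\"older continuous. We show that the exponent $1/2$ comes from a reflection symmetry and needs no continuity. It persists when the normal diffusion coefficient is any measurable function of the distance to the wall and the normal speed. It also survives one-sided Dini perturbations of a large class of such coefficients. The Dini condition cannot be weakened, and measurable dependence on time cannot be allowed. For the stationary equation in one dimension, we obtain the $C^{1/2}$ estimate throughout the domain for every measurable coefficient that is even in the velocity. The proofs rest on a bilinear conservation law.
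\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We consider the kinetic Fokker-Planck equation
\begin{equation}\label{KFP}
\partial_tf+v\cdot\nabla_xf=A:D_v^2f+B\cdot\nabla_vf+S
\end{equation}
in the variables $z=(t,x,v)$, where $x$ ranges over a bounded $C^{1,1}$ domain $\Omega\subset\R^d$. The data are Borel functions of $z$, the matrix $A$ is symmetric, and
\begin{equation}\label{ell}
\lambda I_d\le A\le\Lambda I_d,\qquad |B|\le\Lambda(1+|v|^2),\qquad S\text{ is bounded}.
\end{equation}
Let $y=y(x)$ be the signed distance to $\partial\Omega$, positive in $\Omega$. In a collar $\{|y|\le y_\Omega\}$, the field $n=-\nabla y$ is a Lipschitz extension of the outward normal, constant on normal segments. We put $n=0$ elsewhere, and write
\[
w=v\cdot n,\qquad a=An\cdot n,\qquad \delta=\max\{y^{1/3},|w|\}.
\]
The outgoing, incoming and grazing sets $\Sigma_+$, $\Sigma_-$, $\Sigma_0$ are the parts of $\{y=0\}$ where $w>0$, $w<0$, $w=0$. We use the closed cylinders
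\[
Q_r(z_0)=\{t_0-r^2\le t\le t_0,\ |x-x_0-(t-t_0)v_0|\le r^3,\ |v-v_0|\le r\},
\]
and set $G_r(z_0)=Q_r(z_0)\cap\{x\in\Omega\}$ and $\Gamma_r(z_0)=Q_r(z_0)\cap(\Sigma_0\cup\Sigma_-)$.

Solutions are classical, as in \cite{Zhu}. A \emph{solution} in $G_r(z_0)$ is bounded, has continuous derivatives $(\partial_t+v\cdot\nabla_x)f$, $\nabla_vf$, $D_v^2f$, satisfies \eqref{KFP} pointwise, and attains the inflow data $f_b$ continuously on $\Gamma_r(z_0)$. No H\"older regularity at the boundary is presupposed.

\subsection{Main results}
Zhu \cite[Theorem 1.4]{Zhu} proved a kinetic $C^{1/2}$ estimate up to the boundary when $A$ is H\"older continuous and $f_b=0$. For measurable $A$, \cite[Theorem 1.1]{Zhu} gives a small unspecified exponent on $\Sigma_0\cup\Sigma_-$. We obtain the optimal exponent under the following condition, which involves only the scalar $a$.

\begin{definition}\label{def}
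Let $z_0\in\Sigma_0$, and let $\omega:(0,\infty)\to[0,\log(\Lambda/\lambda)]$ be nondecreasing. The \emph{reflection condition} holds at $z_0$ with modulus $\omega$ if there is a Borel function $\bar a:(0,\infty)\times\R\to[\lambda,\Lambda]$ with $\bar a(y,-w)=\bar a(y,w)$ such that
\begin{equation}\label{RC}
\sgn(w)\,\log\frac{\bar a(y,w)}{a(z)}\le\omega(r)\qquad\text{for }z\in G_r(z_0),\ \ r\le1,\ \ y\le y_\Omega,
\end{equation}
and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\omega\equiv0$, in which case we put $M=0$;
\item $\bar a=a_1(y)\,a_2(y,w)$, where $a_1$ is Borel with values in $[\lambda,\Lambda]$, and $\log a_2$ is $M$-Lipschitz as a function of $\log y$.
\end{enumerate}
\end{definition}

The condition holds with $\int_0^1\omega(s)\,ds/s<\infty$ in each of these cases.
\begin{itemize}[leftmargin=*]
\item $a$ is an arbitrary Borel function of $(y,|w|)$. For $d=1$, this covers every time-independent coefficient that is even in $v$.
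\item $a=a_1(y)\,a_2(|w|)\,a_3(z)$, where $a_1,a_2$ are Borel, the factors are bounded above and below, and $a_3$ is Dini continuous at the point $z_0$.
\item $a$ is Borel in all variables, with $a\le a_0$ for $w<0$ and $a\ge a_0$ for $w>0$, for a constant $a_0$.
\end{itemize}
Apart from \eqref{ell}, the other entries of $A$ are unrestricted.

\begin{theorem}[Estimate at a grazing point]\label{T1}
Assume \eqref{ell} and the reflection condition at $z_0\in\Sigma_0$. Let $f$ be a solution of \eqref{KFP} in $G_1(z_0)$, and let $\sigma(s)=\osc_{\Gamma_s(z_0)}f_b$. Then, for $0<r\le\frac12$,
\[
\osc_{G_r(z_0)}f\le Cr^{1/2}\exp\Big(C\int_r^1\frac{\omega(s)}{s}\,ds\Big)\Big(\|f\|_\infty+\|S\|_\infty+\int_r^1\frac{\sigma(s)}{s^{3/2}}\,ds\Big),
\]
where $C$ depends only on $d,\lambda,\Lambda,M,\Omega$ and $|v_0|$.
\end{theorem}

\begin{theorem}[$C^{1/2}$ regularity up to the boundary]\label{T2}
Let $f$ be a solution of \eqref{KFP} in $G_2(z_0)$ subject to \eqref{ell}. Assume the reflection condition at all points of $\Sigma_0\cap Q_1(z_0)$, with common $M$ and $\omega$, and $I_\omega=\int_0^1\omega(s)\,ds/s<\infty$. Put
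\[
\sigma(s)=\sup_z\osc_{Q_s(z)\cap\Gamma_2(z_0)}f_b,\qquad N=\|f\|_\infty+\|S\|_\infty+\int_0^1\frac{\sigma(s)}{s^{3/2}}\,ds .
\]
Then
\begin{equation}\label{half}
\osc_{G_r(z)}f\le CNr^{1/2}\qquad\text{for }0<r\le\tfrac12
\end{equation}
holds at the following points.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item At every $z\in\Gamma_{1/2}(z_0)$.
\item At every $z\in G_{1/2}(z_0)$, if for some $\theta_0\in(0,1)$ the oscillation of $A$ on $G_{\theta_0\min\{\delta(z),1\}}(z)$ is at most $\varrho$ for all such $z$.
\end{enumerate}
Here $\varrho>0$ depends only on $d,\lambda,\Lambda$. The constant $C$ depends only on $d,\lambda,\Lambda,M,I_\omega,\Omega,|v_0|$, and in (ii) on $\theta_0$.
\end{theorem}

Part (ii) is the kinetic $C^{1/2}$ estimate. It contains \cite[Theorem 1.4]{Zhu}, up to the choice of radii. It applies to all Dini continuous $A$, and it allows discontinuities of any size at $\Sigma_0$, as for $a=\bar a(|w|^3/y)$ with a smooth function $\bar a$ on $[0,\infty]$.

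Some interior hypothesis is needed in (ii) when $d\ge4$, because Safonov's elliptic examples \cite{Saf} can be placed in the tangential velocities. For the stationary equation in one dimension, we can dispense with continuity altogether.

\begin{theorem}[Even measurable coefficients]\label{T3}
Let $a=a(x,v)$ be Borel, with $\lambda\le a\le\Lambda$ and $a(x,-v)=a(x,v)$. Let $f=f(x,v)$ be a solution of $v\partial_xf=a\,\partial_v^2f$ in $(-2,0)\times(-2,2)$ with $f(0,v)=0$ for $v\le0$. Then
\[
|f(x,v)-f(x',v')|\le C\|f\|_\infty\big(|x-x'|^{1/6}+|v-v'|^{1/2}\big)\quad\text{in }(-1,0)\times(-1,1),
\]
where $C$ depends only on $\lambda$ and $\Lambda$.
\end{theorem}

The exponent $\frac12$ is attained for every smooth even coefficient $\bar a(y,w)$; see Proposition~\ref{growth}(i). The last theorem shows that the hypotheses are sharp as well. Its examples are local, with $d=1$, $\Omega=\{x<0\}$ and $B=S=f_b=0$.

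\begin{theorem}[Optimality]\label{T4}\
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $\omega:(0,\infty)\to(0,\frac12]$ be concave and nondecreasing. There are a coefficient $\frac12\le A\le\frac32$ with $\osc_{G_r(z)}A\le C\omega(r)$ for all $z,r$, and a solution $0\le f\le1$ in $G_1(0)$, such that
\[
\osc_{G_r(0)}f\ge c\,r^{1/2}\exp\Big(c\int_r^1\frac{\omega(s)}s\,ds\Big)\qquad\text{for }0<r\le1 .
\]
\item For every $\beta>0$ there are a uniformly elliptic coefficient $A=a(t)$, smooth on $(-2,0)$, and a solution $0\le f\le1$ for $-2<t<0$, such that $\osc_{G_{r_n}(z_n)}f\ge r_n^\beta$ for some grazing points $z_n\to0$ and radii $r_n\to0$.
\end{enumerate}
\end{theorem}

By (i), a concave modulus of continuity for $A$ guarantees $C^{1/2}$ regularity if and only if it is a Dini modulus. One might hope that invariance of $A$ under specular reflection of the velocity is enough by itself. Part (ii) disproves this: $\bar a$ cannot be allowed to depend on time.

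\subsection{Background and comments}
\subsubsection{Regularity at the grazing set}
For constant coefficients, the exponent $\frac12$ is read off an explicit stationary solution \cite{GJW,HJV}. H\"older continuity for rough equations in divergence form is due to Silvestre \cite{Sil} and Zhu \cite{Zhu22}. After \cite{Zhu}, Kim and Weidner \cite{KW1} proved $C^{1/2}$ regularity of weak solutions in divergence form, for $A\in C^\ep$, $\partial\Omega\in C^{2,\ep}$ and $f_b\in C^{1/2+\ep}$. They also obtained higher order expansions and boundary Harnack estimates \cite{KW1,KW2}, which we do not pursue. These proofs of the optimal exponent perturb the explicit solution, and so require $A$ to be close to a constant at small scales.

\subsubsection{Measurable coefficients}
Interior H\"older estimates in nondivergence form, with a small exponent, were obtained in \cite{Zhu26} for the equation of Theorem~\ref{T3}, and in general in \cite{HZ,LMM}. We do not use them.

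When $a$ depends on $w$ alone, the boundary behaviour is a persistence problem for an additive functional of a one-dimensional diffusion. There the role of symmetry has been known since Sinai's use of the Sparre Andersen theorem \cite{Sinai}; see \cite{BB}. Asymmetry changes the exponent \cite{IK,McG,BBT}. These are the closest antecedents of our results. They rely on translation invariance in $y$, which is not available here.

\subsubsection{Method}
Suppose that $w\psi_y+b(y,w)\psi_{ww}=0$ with $b$ even in $w$. Then, under suitable boundary conditions,
\[
\int\psi_w(y,w)\,\psi_w(y,-w)\,dw\quad\text{does not depend on }y.
\]
For a solution that vanishes on the incoming boundary and increases in $y$, this integral is comparable to $\psi(r^3,r)^2/r$ at $y\approx r^3$. This forces the exponent $\frac12$. Monotonicity in $y$ also makes $\psi$ a supersolution under the one-sided condition \eqref{RC}.

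We localize $\psi$ by polynomial corrections, following \cite{Zhu}. Dual singular profiles have been used for forward-backward equations in \cite{DMR}. We have not found the identity above in the literature.

\subsubsection{Further remarks}
We do not know whether the requirement (b) in Definition~\ref{def} can be dropped when $\omega\not\equiv0$. Nor do we prove Theorem~\ref{T3} for time-dependent solutions away from $\Sigma_0\cup\Sigma_-$.

\subsection{Organization of the paper}
Section~\ref{s2} fixes notation. Section~\ref{s3} studies the one-dimensional profiles. Theorem~\ref{T1} is proved in Section~\ref{s4}, Theorems~\ref{T2} and~\ref{T3} in Section~\ref{s5}, and Theorem~\ref{T4} in Section~\ref{s6}.

\section{Preliminaries}\label{s2}
\subsection{Notation}
We write $Y=\partial_t+v\cdot\nabla_x$ and $\LL=Y-A:D_v^2-B\cdot\nabla_v$. The group law and the gauge are
\[
z_1\circ z=(t_1+t,\ x_1+x+tv_1,\ v_1+v),\qquad\|z\|=\max\{|t|^{1/2},|x|^{1/3},|v|\},
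\]
and $\|z_1\circ z\|\le\|z_1\|+\|z\|$. The letter $r_0\le\frac14$ denotes a small radius depending only on $d,\lambda,\Lambda,\Omega,|v_0|$. All velocities below satisfy $|v-v_0|\le2$.

If $r\le r_0$ and $Q_r(z_1)$ lies in the collar, Taylor's formula gives
\begin{equation}\label{geom}
|y-y(z_1)|\le|w(z_1)|r^2+2r^3,\qquad|w-w(z_1)|\le2r\qquad\text{in }Q_r(z_1).
\end{equation}
In particular $\delta\le2r$ in $G_r(z_1)$ if $z_1\in\Sigma_0$. For a fixed centre $z_1$, write $z_1^{-1}\circ z=(-\tau,\xi,u)$ and
\[
P_R=\frac{\tau+|u|^2}{R^2}+\frac{|\xi|^2}{R^6}.
\]
For $R\le r_0$, we have in $Q_R(z_1)$
\begin{equation}\label{P}
\Big(\frac{\|z_1^{-1}\circ z\|}R\Big)^6\le P_R\le3\Big(\frac{\|z_1^{-1}\circ z\|}R\Big)^2,\qquad|\LL P_R|+|\nabla_vP_R|^2\le\frac C{R^2}.
\end{equation}
Since $Yy=-w$, a function $\varphi(y,w)$ satisfies
\begin{equation}\label{Lphi}
\LL\varphi=-w\varphi_y-a\varphi_{ww}+\beta\varphi_w,\qquad\beta=Yw-B\cdot n,\quad|\beta|\le C.
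\end{equation}
As $n$ is only Lipschitz, $Yw$ at a given point means a limit of difference quotients along the backward flight $s\mapsto(t-s,x-sv,v)$, taken along some sequence $s\downarrow0$.

\subsection{Comparison and smoothing}
Suppose that $u-V$ has a maximum at $\hat z$ over a set that contains a neighbourhood of $\hat z$ in $v$ and an initial piece of the backward flight. Then $\LL u\ge\LL V$ at $\hat z$. This is the only form of the maximum principle that we use for $\LL$. It applies at points of a level set $\{y=\eta\}$ where $w>0$, so no data are needed there.

The left convolution $\int f(\zeta\circ z)J(\zeta)\,d\zeta$, with a mollifier $J$ supported in $\{t\le0\}$, commutes with $Y$ and $\nabla_v$. Hence, on compact sets away from $\partial\Omega$, a solution $f$ is a uniform limit of smooth functions $\tilde f$ with $\LL\tilde f\to\LL f$ uniformly.

\section{Normal profiles}\label{s3}
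Let $\mathbb S=(0,\infty)\times[-1,1]$, let $b\in C^\infty(\mathbb S)$ satisfy $\lambda\le b\le\Lambda$, and put $\kappa=w/b$. In this section the constants depend only on $\lambda,\Lambda$ unless stated otherwise. A \emph{profile} for $b$ is a function $\psi\in C^\infty(\mathbb S)$ such that
\begin{equation}\label{prof}
\left\{\begin{aligned}
&\psi_{ww}+\kappa\psi_y=0,\qquad0\le\psi\le1,\qquad\psi_y\ge0,\\
&\psi(y,-1)=0,\qquad\psi(y,1)=1,\qquad\psi(0+,w)=0\ \text{ for }w<0 .
\end{aligned}\right.
\end{equation}

\subsection{Existence and elementary bounds}
\begin{lemma}
A profile exists.
\end{lemma}
\begin{proof}
For small $\nu>0$ let $D=(0,1/\nu)\times(-1,1)$. Choose smooth nondecreasing functions $\chi_\pm(y)$, equal to $0$ near $0$ and to $1$ near $1/\nu$, with $\chi_+=1$ for $y\ge\nu$ and $\chi_-=0$ for $y\le1/\nu-1$. Since $D$ is convex and $\kappa$ is bounded, there is $u\in H^2(D)$ with
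\begin{equation}\label{visc}
\nu u_{yy}+u_{ww}+\kappa u_y=0
\end{equation}
and boundary values $\frac{1+w}2\chi_++\frac{1-w}2\chi_-$. We have $0\le u\le1$, with $u=0$ at $y=0$ and $u=1$ at $y=1/\nu$. Therefore $p=u_y\in H^1(D)$ has nonnegative trace. It solves $\nu p_{yy}+p_{ww}+(\kappa p)_y=0$.

We use a standard truncation argument (cf.\ \cite[Section 8.1]{GT}). Testing with $T=\min\{p_-,s\}$ gives $\|\nabla T\|_{L^2}\le C_\nu s\,|\{0<p_-<s\}|^{1/2}$. By Poincar\'e's inequality, $|\{p_-\ge s\}|\le C_\nu|\{0<p_-<s\}|$. Letting $s\to0$ shows that $p\ge0$.

Let $\psi$ be a weak-$*$ limit of $u$ as $\nu\to0$. It is a distributional solution, so it is smooth for $|w|<1$ by H\"ormander's theorem \cite{Ho}. For $K$ large, the functions
\[
(y-y_1)^2+K(1\pm w)(3\mp w)\qquad\text{and}\qquad(w-w_1)^2+Ky
\]
are supersolutions of \eqref{visc}, uniformly in $\nu$. The first is used for $y$ near $y_1>0$, and the second for $w$ near $w_1\in(-1,0)$. Comparing $u$, or $1-u$, with their multiples shows that $\psi$ attains the boundary values in \eqref{prof}. Near $w=\pm1$ the equation is uniformly parabolic, so $\psi$ is smooth up to these lines.
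\end{proof}

Fix a profile and write
\[
g=\psi_w,\qquad h=\psi_y,\qquad\phi(y)=\psi(y,0),\qquad g_0(y)=g(y,0),\qquad m(r)=\psi(0+,r),
\]
with $m(r)=1$ for $r\ge1$. As $g_w=-\kappa h$, the function $\psi$ is convex in $w$ on $[-1,0]$ and concave on $[0,1]$. The boundary values then give
\begin{equation}\label{elem}
0\le g\le g_0,\qquad\psi\ge w_+,\qquad s\,g(y,-s)\le\phi(y),\qquad s\,g(y,s)\le\psi(y,s)
\end{equation}
for $0<s\le1$. Also $m$ is concave and nondecreasing. Hence $m(Kr)\le Km(r)$ for $K\ge1$, and $m(r)\ge r$ for $r\le1$.

\begin{lemma}\label{scale}
There are $\theta,\alpha\in(0,1)$ such that the following hold for $0<r\le R\le1$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\psi\le Cm(\delta)$ in $\mathbb S$, and $\phi(r^3)\ge cm(r)$.
\item There are $y^*,y_*\in[r^3,2r^3]$ with $g_0(y^*)\le Cm(r)/r$ and $g(y_*,w)\ge cm(r)/r$ for $|w|\le\theta r$.
\item $m(r)\le C(r/R)^\alpha m(R)$.
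\end{enumerate}
\end{lemma}
\begin{proof}
Integrate $g_0(y)-g(y,s)=\int_0^s\kappa h\,dw$ in $y$. For $s\in[-1,1]$ and $0\le y_1<y_2$, this gives
\begin{equation}\label{mom}
\frac I\Lambda\le\int_{y_1}^{y_2}\big(g_0(y)-g(y,s)\big)\,dy\le\frac I\lambda,\qquad I=\int_0^sw\,\big(\psi(y_2,w)-\psi(y_1,w)\big)\,dw .
\end{equation}
Let $H(y)=\int_0^yg_0$ and $y\le2$. Taking $s=-y^{1/3}/2$ and using \eqref{elem}, we find
\begin{equation}\label{H}
H(y)\le Cy^{2/3}\phi(y).
\end{equation}
Next take $s=-1$ and $y_1=0$. Since $\psi(0+,w)=0$ for $w<0$, and $\phi\le g_0$, convexity gives
\[
\Lambda H(y)\ge\int_{-1}^0|w|\,(\phi-g_0|w|)_+\,dw=\frac{\phi(y)^3}{6g_0(y)^2}.
\]
Together with \eqref{H}, this yields
\begin{equation}\label{g0}
g_0(y)\ge c\,y^{-1/3}\phi(y).
\end{equation}

If $s=Kr\le1$, then \eqref{mom} and \eqref{H} give $\frac12s^2(\phi(r^3)-m(s))\le Cr^2\phi(r^3)$. For a large fixed $K$ we get $\phi(r^3)\le2m(Kr)\le2Km(r)$. This bound is trivial if $Kr>1$. By \eqref{H}, there is then $y^*\in[r^3,2r^3]$ with $g_0(y^*)\le Cm(r)/r$. Consequently
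\[
\psi(r^3,r)\le\phi(y^*)+rg_0(y^*)\le Cm(r).
\]
Likewise there is $y\le r^3$ with $g_0(y)\le C\phi(r^3)/r$, so that $m(r)\le\psi(y,r)\le C\phi(r^3)$. This proves (i).

By (i) and \eqref{g0}, we have $g_0\ge cm(r)/r$ on $[r^3,2r^3]$. By \eqref{mom}, the mean of $2g_0-g(\cdot,\theta r)-g(\cdot,-\theta r)$ over this interval is at most $C\theta^2m(r)/r$. For small $\theta$ there is thus a point $y_*$ with $g(y_*,\pm\theta r)\ge g_0(y_*)/2$. Now (ii) follows from the monotonicity of $g$ on each side of $w=0$.

Finally let $\bar m(r)=\psi(r^3,r)$, which is comparable to $m(r)$. For $r\le\frac12$,
\[
\bar m(2r)\ge\psi(y_*,\theta r)\ge\psi(y_*,\theta r/2)+cm(r)\ge\bar m(\theta r/2)+c\,\bar m(2r).
\]
Iterating this inequality gives (iii).
\end{proof}

\subsection{The conservation law}
Define $E(y)=\int_{-1}^1g(y,w)\,g(y,-w)\,dw$.

\begin{lemma}\label{cons}
We have
\begin{equation}\label{dE}
E'(y)=2\int_0^1w\Big(\frac1{b(y,-w)}-\frac1{b(y,w)}\Big)h(y,w)\,h(y,-w)\,dw .
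\end{equation}
At the points of Lemma~\ref{scale}(ii), $E(y^*)\le Cm(r)^2/r$ and $E(y_*)\ge cm(r)^2/r$.
\end{lemma}
\begin{proof}
Since $g_y=h_w$ and $h(y,\pm1)=0$,
\[
E'=2\int_{-1}^1h_w(y,w)\,g(y,-w)\,dw=2\int_{-1}^1h(y,w)\,g_w(y,-w)\,dw .
\]
Inserting $g_w(y,-w)=w\,h(y,-w)/b(y,-w)$ gives \eqref{dE}. The bounds follow from $E\le2g_0\phi$ and Lemma~\ref{scale}.
\end{proof}

The next lemma controls the right-hand side of \eqref{dE} when $b$ is not even.

\begin{lemma}\label{energy}
Assume that $|y\,\partial_y\log b|\le M$. Then, for $0<s\le1$ and with $C$ depending also on $M$,
\[
\iint_{\{s/2\le\delta\le s\}}|w|h^2\le C\frac{m(s)^2}s,\qquad\int_{s^3/8}^{s^3}\int_{-s/2}^{s/2}\big(h^2+s^2h_w^2\big)\le C\frac{m(s)^2}{s^2}.
\]
\end{lemma}
\begin{proof}
Rescale $(y,w)$ by $(s^3,s)$ and divide $\psi$ by $m(s)$. On $\{\delta\le3\}$ we then have $|w|g\le C$ and $\iint h\le C$, by \eqref{elem} and Lemma~\ref{scale}(i). Let $\chi=w|w|\vartheta$, where $\vartheta$ is a cutoff equal to $1$ on $\{\delta\le2\}$ and supported in $\{\delta\le3\}$. Integrate over $\{y>\eta\}$, and recall that $h$ vanishes on the sides of the strip. We obtain
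\[
\iint\chi\kappa h^2=-\iint\chi hg_w=\iint\Big(\chi_whg-\frac12\chi_yg^2\Big)-\frac12\int_{\{y=\eta\}}\chi g^2\le C .
\]
Letting $\eta\to0$,
\begin{equation}\label{w3}
\iint_{\{\delta\le2\}}|w|^3h^2\le C.
\end{equation}

Let $\zeta=\zeta_1(y)^2\zeta_2(w)$, where the cutoffs $\zeta_1,\zeta_2$ equal $1$ on $[\frac18,1]$ and $[-\frac12,\frac12]$, and are supported in $(\frac1{16},2)$ and $(-1,1)$. Testing $h_{ww}+(\kappa h)_y=0$ with $\zeta^2h$ gives
\[
\iint(\zeta h)_w^2=\iint\Big(\zeta_w^2+\frac12\kappa_y\zeta^2-\kappa\zeta\zeta_y\Big)h^2\le C+C\iint|w|\,\zeta_1^3\zeta_2^2h^2 ,
\]
where \eqref{w3} was used for the term $\zeta_w^2$. Now $|w|\zeta_1^3\le\ep\zeta_1^4+C_\ep|w|^3\zeta_1$. By Poincar\'e's inequality in $w$ and \eqref{w3}, we conclude that $\iint(\zeta h)_w^2+(\zeta h)^2\le C$. This is the second estimate. Combined with \eqref{w3}, it gives the first.
\end{proof}

\begin{proposition}\label{growth}
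Let $0<r\le1$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $b$ is even in $w$, then $c\,r^{1/2}\le m(r)\le Cr^{1/2}$.
\item Let $b=b_1(y)\,b_2(y,w)$, where $b_1$ is smooth, $\lambda\le b_1\le\Lambda$ and $|y\,\partial_y\log b_2|\le M$. Suppose that $|b(y,w)-b(y,-w)|\le\omega(\delta)$, where $\omega\le\Lambda$ is nondecreasing. Then, with $C$ depending also on $M$,
\[
m(r)\le Cr^{1/2}\exp\Big(C\int_r^1\frac{\omega(s)}s\,ds\Big).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), $E$ is constant. By Lemma~\ref{cons}, $m(r)^2/r$ is comparable to $m(1)^2=1$.

In case (ii), the bi-Lipschitz substitution $y\mapsto\int_0^yb_1$ turns $\psi$ into a profile for $b_2$ and leaves $m$ unchanged. It replaces $M$ by $CM$ and $\omega(s)$ by $C\omega(Cs)$. So we may assume $|y\,\partial_y\log b|\le M$.

Put $X_k=2^km(2^{-k})^2$. For $k\ge2$, integrate \eqref{dE} from the point $y_*$ for $r=2^{-k}$ to the point $y^*$ for $r=\frac12$. Using $2h(y,w)h(y,-w)\le h(y,w)^2+h(y,-w)^2$ and Lemma~\ref{energy}, we get
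\[
X_k\le C+C\sum_{j=0}^{k-1}\omega(2^{-j})X_j .
\]
Hence $X_k\le C\prod_{j<k}(1+C\omega(2^{-j}))$, which is the claim.
\end{proof}

\section{Estimates at the grazing set}\label{s4}
We prove Theorem~\ref{T1}. Write $G_r=G_r(z_0)$ and $|z|_0=\|z_0^{-1}\circ z\|$, and centre $P_R$ at $z_0$.

A profile cannot follow the dependence of $a$ on the tangential variables. We therefore take the minimum of two barriers. The first is valid for all coefficients. The second has the right growth, and will be active only where $|z|_0$ is bounded by a power of $\delta$.

\subsection{Two comparison coefficients}
Let $\alpha$ be as in Lemma~\ref{scale}, and put $\gamma=\alpha/6$ and
\[
\omega_*(s)=\frac1{\log2}\int_s^{2s}\omega(2\tau^\gamma)\,\frac{d\tau}\tau .
\]
Then $\omega(2s^\gamma)\le\omega_*(s)\le\omega(4s^\gamma)$ and $0\le s\,\omega_*'\le C$. Define
\[
b^0=\Lambda\mathbf 1_{\{w<0\}}+\lambda\mathbf 1_{\{w\ge0\}},\qquad b^1=\bar a\,e^{-\sgn(w)\,\omega_*(\delta)} .
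\]
By \eqref{ell} and \eqref{RC}, in $G_{2r_0}$ we have
\begin{equation}\label{sign}
w(a-b^0)\ge0,\qquad\qquad w(a-b^1)\ge0\quad\text{wherever }|z|_0\le2\delta^\gamma .
\end{equation}

We smooth the coefficients along normal fibres. The point
\[
z_{p,q}=\big(t,\ x-(e^p-1)y\,n,\ v+q\,n\big)
\]
has the same normal as $z$, and coordinates $(e^py,w+q)$. Let $J_\ep$ be an even mollifier supported in $[-\ep,\ep]$. Let $\langle\varphi\rangle(z)$ be the mean of $\varphi(z_{p,q})$ for the probability measure proportional to $J_\ep(p)J_\ep(q)\,a_1(e^py)^{-1}dp\,dq$, with $a_1\equiv1$ in case (a). Let $\LL_\ep$ be the operator with coefficients $\langle A\rangle$, $\langle B\rangle$. Its normal coefficient is $\langle a\rangle$.

The functions $\langle b^i\rangle$ are smooth functions of $(y,w)$ for $y>0$. In case (a), $\langle b^1\rangle$ is even in $w$. In case (b), it is the product of a harmonic mean of $a_1$ and the mollification of $b^1/a_1$. It therefore has the structure required in Proposition~\ref{growth}(ii), with $M+C$ in place of $M$. Moreover,
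\[
|\langle b^1\rangle(y,w)-\langle b^1\rangle(y,-w)|\le C\omega_*(2\delta+\ep),\qquad\int_r^1\omega_*(3s)\,\frac{ds}s\le C+\frac1\gamma\int_r^1\omega(s)\,\frac{ds}s .
\]

For $R\le r_0$, let $\psi^i_R$ be a profile for $\langle b^i\rangle$ on the strip $|w|\le2R$, defined by kinetic rescaling. Write $\Theta(r)=\exp(C\int_r^1\omega(s)\,ds/s)$. By Section~\ref{s3}, both profiles are nondecreasing in $y$ and $w$, and for $\ep\le r\le R$,
\begin{equation}\label{psib}
\psi_R^i\ge\frac{w_+}{2R},\qquad\psi^0_R\le C\Big(\frac\delta R\Big)^\alpha\ \text{ in }G_R,\qquad\psi_R^1\le C\Big(\frac rR\Big)^{1/2}\Theta(r)\ \text{ in }G_r .
\end{equation}

\subsection{Barriers}
Choose $K$ with $2\lambda K\ge|\beta|$ in \eqref{Lphi}, and set
\[
\Phi^i=6e^{-Kw}\psi^i_R-\frac wR-\frac{w^2}{4R^2}.
\]
For small $r_0$, \eqref{psib} gives $0\le\Phi^i\le C(\psi^i_R+\delta/R)$ in $G_R$. With $\psi=\psi^i_R$, formula \eqref{Lphi} gives
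\[
e^{Kw}\LL_\ep(e^{-Kw}\psi)=\frac{w(\langle a\rangle-\langle b^i\rangle)}{\langle b^i\rangle}\,\psi_y+(2K\langle a\rangle+\beta)\,\psi_w-(K^2\langle a\rangle+K\beta)\,\psi .
\]
Suppose that $w(a-b^i)\ge0$ at all the points $z_{p,q}$ with $|p|,|q|\le\ep$. Then $w(\langle a\rangle-\langle b^i\rangle)$ is nonnegative if $|w|>\ep$, and is at least $-C\ep$ otherwise. So, at such $z$ and for small $r_0$,
\begin{equation}\label{LPhi}
\LL_\ep\Phi^i\ge\frac\lambda{4R^2}-C\ep\,\mathbf 1_{\{|w|\le\ep\}}\,e^{-Kw}\partial_y\psi^i_R .
\end{equation}

Let $\zeta\ge0$ be smooth, with $\zeta=0$ on $[0,\frac14]$ and $\zeta=1$ on $[\frac12,\infty)$. Define
\[
U^0=\zeta(P_R)+N_0\Phi^0,\qquad U^1=N_1(P_R+N_0\Phi^1),\qquad W_R=\min\{1,U^0,U^1\}.
\]
Using \eqref{P}, we fix $N_0$ so large that $N_0\lambda/(4R^2)$ dominates $|\LL_\ep P_R|$ and $|\LL_\ep\zeta(P_R)|$. We take $N_1\ge4$. Then $W_R=1$ where $P_R\ge\frac12$, and we extend $W_R$ by $1$ outside $G_R$.

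Suppose that $U^1<\min\{1,U^0\}$ at some point. Then $P_R<\frac14$, and so
\[
N_1(|z|_0/R)^6\le N_1P_R<U^0=N_0\Phi^0\le CN_0(\delta/R)^\alpha .
\]
Fixing $N_1\ge CN_0$, we conclude that
\begin{equation}\label{active}
U^1<\min\{1,U^0\}\quad\Longrightarrow\quad|z|_0\le\delta^\gamma .
\end{equation}
Finally, $W_R\le U^1$ and \eqref{psib} give
\begin{equation}\label{Wb}
0\le W_R\le C(r/R)^{1/2}\,\Theta(r)\qquad\text{in }G_r,\quad\ep\le r\le R .
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}
We may assume $r\le r_0$. Let $R_j=2^{-j}r_0$, and choose $k$ with $R_{k+1}<r\le R_k$. For $\mu>0$ put
\[
u=f-f_b(z_0)+(\|S\|_\infty+2\mu)(t_0-t),\qquad\tilde\sigma(s)=\sigma(s)+(\|S\|_\infty+2\mu)s^2 .
\]
Then $\LL u\le-2\mu$, and $u\le\tilde\sigma(s)$ on $\Gamma_s(z_0)$. Consider
\[
V=\tilde\sigma(R_k)+\sum_{j=1}^k\tilde\sigma(R_{j-1})\,W_{R_j}+\|u\|_\infty W_{R_0}.
\]
For every $\ep$ we have $W_{R_j}\ge\mathbf 1_{\{|z|_0\ge R_j\}}$. Since $u$ is continuous up to $\Gamma_{R_0}(z_0)$, for all small $\eta>0$, independently of $\ep$,
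\begin{equation}\label{bd}
u\le V+\mu\quad\text{on }\{|z|_0=R_0\}\quad\text{and on }G_{R_0}\cap\{y=\eta,\ w\le\eta\}.
\end{equation}
Fix such an $\eta$, and let $D=G_{R_0}\cap\{y\ge\eta\}$. Choose a smooth $\tilde u$ with $|\tilde u-u|\le\mu$ and $\LL\tilde u\le-\mu$ near $D$. Average the last inequality over the points $z_{p,q}$. As the derivatives of $\tilde u$ are uniformly continuous, $\LL_\ep\tilde u\le-\mu/2$ in $D$ for small $\ep$.

We claim that $\tilde u\le V+2\mu$ in $D$ for small $\ep<\eta$. Otherwise $\tilde u-V$ attains its maximum over $D$ at a point $\hat z$ outside the two sets in \eqref{bd}. Replace each $W_{R_j}$ in $V$ by the first of the functions $1,U^0,U^1$ that attains the minimum at $\hat z$, and call the result $\hat V$. Then $\tilde u-\hat V$ has a local maximum over $D$ at $\hat z$, so $\LL_\ep\tilde u\ge\LL_\ep\hat V$ there.

Whenever $U^1$ is selected, \eqref{active} holds at $\hat z$. Since $\delta(\hat z)\ge\eta^{1/3}$, we then have $|z|_0\le2\delta^\gamma$ at all the points $\hat z_{p,q}$, for small $\ep$. By \eqref{sign}, inequality \eqref{LPhi} therefore applies to every selected barrier. Thus
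\[
\LL_\ep\hat V(\hat z)\ge-C\ep\,\mathbf 1_{\{|w|\le\ep\}}Z,
\]
where $Z\ge0$ is the $y$-derivative at $\hat z$ of the sum of the terms $e^{-Kw}\psi^i_{R_j}$, with their coefficients in $\hat V$.

If $|w(\hat z)|\le\ep$, then $y(\hat z)>\eta$. We can then move $x$ in both directions along the normal, which leaves $w$ unchanged. The derivative of $\tilde u-\hat V$ in this direction vanishes. So $Z$ is bounded in terms of $\nabla_x\tilde u$ and the $\nabla_xP_{R_j}$, independently of $\ep$. In all cases we obtain $-\mu/2\ge-C'\ep$, with $C'$ independent of $\ep$. This is absurd for small $\ep$, and the claim follows.

We now use \eqref{Wb}, and let $\eta\to0$ and then $\mu\to0$. In $G_r$ this gives
\[
f-f_b(z_0)\le Cr^{1/2}\,\Theta(r)\Big(\|f\|_\infty+\|S\|_\infty+\sum_{j=0}^k\frac{\sigma(R_j)}{R_j^{1/2}}\Big).
\]
The sum is at most $C\int_r^1\sigma(s)s^{-3/2}ds$. The same argument applies to $-f$. \qed

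\section{Estimates up to the boundary}\label{s5}
\subsection{Cylinders without inflow}
The next lemma is an estimate of Cordes-Nirenberg type, as in \cite[Theorem 1.3]{Zhu}. We give a proof, by the usual comparison with frozen coefficients, that presupposes no regularity at $\Sigma_+$.

\begin{lemma}\label{CN}
There is $\varrho=\varrho(d,\lambda,\Lambda)>0$ with the following property. Let $f$ be a solution in a neighbourhood of $G_R(z_*)$, where $R\le r_0$, $\Gamma_R(z_*)=\emptyset$ and $\osc_{G_R(z_*)}A\le\varrho$. Then
\[
\osc_{G_r(z_*)}f\le C(r/R)^{1/2}\Big(\osc_{G_R(z_*)}f+R^2\|S\|_\infty\Big)\qquad\text{for }r\le R .
\]
\end{lemma}
\begin{proof}
We take $r_0$ so small that $r_0|B|\le\varrho$. For small $\eta$, we have $w>0$ on $Q_R(z_*)\cap\{y=\eta\}$. It suffices to prove the estimate, uniformly in $\eta$, for the sets $G'_r(z)=Q_r(z)\cap\{y\ge\eta\}$. By Section~\ref{s2}, we may then assume that $f$ is smooth and $|\LL f|\le\|S\|_\infty$. Let $D(z)=R-\|z_*^{-1}\circ z\|$, and
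\[
H=\sup\Big\{(D(z)/r)^{1/2}\osc_{G'_r(z)}f:\ z\in Q_R(z_*),\ 0<r\le D(z)\Big\}<\infty .
\]

Let $K\ge1$, let $4K\rho\le D(z)$, and put $H'=H(2/D(z))^{1/2}$ and $t_1=t(z)-\rho^2$. On the slice $\{t=t_1\}$ of $G'_{K\rho}(z)$, the function $f$ is $\frac12$-H\"older with constant $H'$ for the metric $\max\{|x-x'|^{1/3},|v-v'|\}$. Extend it to $\R^{2d}$ with the same constant, and with values between the infimum and supremum of $f$ on $G'_{K\rho}(z)$.

Let $F$ solve $YF=A_0:D_v^2F$ for $t>t_1$ with this initial value, where $A_0$ is a value of $A$ in $G_R(z_*)$. Kolmogorov's Gaussian kernel gives, with $s=t-t_1$,
\[
s^{1/2}|\nabla_vF|+s|D_v^2F|+s^{3/2}|\nabla_xF|\le CH's^{1/4}.
\]
Hence $|\LL(f-F)|\le\|S\|_\infty+C\varrho H's^{-3/4}$. Also $|f-F|\le H'(K\rho)^{1/2}$ in $G'_{K\rho}(z)\cap\{s\ge0\}$. By comparison, with $P_{K\rho}$ centred at $z$,
\[
|f-F|\le s\|S\|_\infty+C\varrho H's^{1/4}+H'(K\rho)^{1/2}\Big(P_{K\rho}+\frac{Cs}{(K\rho)^2}\Big)
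\]
in this set. For $\ep\le\frac12$, the oscillation of $F$ on $Q_{\ep\rho}(z)$ is at most $C\ep H'\rho^{1/2}$. Therefore
\[
\Big(\frac{D(z)}{\ep\rho}\Big)^{1/2}\osc_{G'_{\ep\rho}(z)}f\le CH\big(\ep^{1/2}+\ep^{-1/2}(\varrho+K^{-3/2})\big)+C_\ep R^2\|S\|_\infty .
\]
Choose $\ep$, and then $K$ and $\varrho$, so that the first term on the right is at most $H/2$. Radii $r>\ep D(z)/(4K)$ contribute at most $C\osc_{G_R(z_*)}f$ to $H$. Absorbing $H/2$ and taking $z=z_*$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Fix $z$ as in (i) or (ii). Let $\delta_z=\delta(z)$, $o(r)=\osc_{G_r(z)}f$ and $R=c\min\{\delta_z,r_0\}$, where $c$ is small, and $c\le\theta_0$ in case (ii). Note that $\sigma(r)\le CNr^{1/2}$ for $r\le1$.

If $\delta_z\le r_0$, the grazing point $z_1=(t,x+yn,v-wn)$ satisfies $G_r(z)\subset G_{r+\delta_z}(z_1)$. So Theorem~\ref{T1} gives \eqref{half} for $r\ge R$. If $\delta_z>r_0$, this range of $r$ is trivial. It remains to consider $r<R$. If $\Gamma_R(z)=\emptyset$, we are in case (ii), and Lemma~\ref{CN} applies.

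Suppose that $\Gamma_R(z)\ne\emptyset$. Then \eqref{geom} shows that $w(z)=-\delta_z$, and that $w\le-\delta_z/2$ in $G_R(z)$. Let $r_*\in[0,R]$ be the smallest radius with $\Gamma_{r_*}(z)\ne\emptyset$, and let $r_*\le r\le\rho\le R$. Since $\LL y=-w\ge\delta_z/2$, the function
\[
V=P_\rho+\frac{Ky}{\delta_z\rho^2},
\]
with $P_\rho$ centred at $z$, satisfies $\LL V\ge2\rho^{-2}$ in $G_\rho(z)$ for large $K$. By \eqref{geom}, $y\le C\delta_zr^2$ in $G_r(z)$, and hence $V\le C(r/\rho)^2$ there. Comparing $\pm f$ with $\sup_{\Gamma_\rho(z)}(\pm f_b)+(o(\rho)+\rho^2\|S\|_\infty)V$, we obtain
\[
o(r)\le C(r/\rho)^2o(\rho)+CN\rho^{1/2}.
\]
Iteration with a small fixed ratio $r/\rho$, starting from $o(R)\le CNR^{1/2}$, gives \eqref{half} for $r_*\le r\le R$. In case (i), $r_*=0$. In case (ii), Lemma~\ref{CN} in $Q_{r_*/2}(z)$ covers the remaining radii. \qed

\subsection{The stationary equation}
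In the variables $(y,w)=(-x,v)$, the equation of Theorem~\ref{T3} reads $f_{ww}+\kappa f_y=0$ with $\kappa=w/a$. Away from $w=0$ it is parabolic, and we use the classical energy estimate in one space dimension, obtained by multiplying by $\zeta^2u_{ww}$.

\smallskip
(P) \emph{Let $u_y=\beta u_{ww}$ in a rectangle, where $\beta$ is measurable and lies between two positive constants. Then $\sup_y\|u_w\|_{L^2}+\|u_y\|_{L^2}\le C\|u\|_\infty$ in any smaller rectangle. This holds up to the final time, and also up to the initial time if $u$ vanishes there.}

\smallskip
The left-hand side controls the H\"older seminorms of $u$ of order $\frac14$ in $y$ and $\frac12$ in $w$.

\begin{lemma}\label{int}
Let $a$ be as in Theorem~\ref{T3}, and let $|f|\le1$ solve $f_{ww}+\kappa f_y=0$ in $(-1,1)^2$. Then $|f(y,w)-f(y',w')|\le C(|y-y'|^{1/6}+|w-w'|^{1/2})$ in $[-\frac18,\frac18]^2$.
\end{lemma}
\begin{proof}
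We first reduce to smooth $a$ and $f$ in $D=(-\frac34,\frac34)^2$. Mollify $f$ in $y$ and then in $w$, and afterwards mollify $1/a$ with an even kernel. Given $\mu>0$, this produces a smooth even coefficient and a smooth $\tilde f$ with $|\tilde f-f|+|\tilde f_{ww}+\kappa\tilde f_y|\le\mu$ in $D$. For small $\nu$, the solution of \eqref{visc} in $D$ with boundary values $\tilde f$ differs from $\tilde f$ by at most $\mu(1-w^2)$. A weak limit as $\nu\to0$ is a smooth solution within $2\mu$ of $f$.

Now $h=f_y$ solves $h_{ww}+(\kappa h)_y=0$. By Kato's inequality,
\begin{equation}\label{Kato}
\iint|h|\,(\varphi_{ww}-\kappa\varphi_y)\ge0\qquad\text{for }0\le\varphi\in C_c^\infty(D).
\end{equation}
Applying (P) in boxes of size $s^3\times s$ where $|w|\approx s$, and summing, we find that $\iint|w|^3|h|\le C$ over $[-\frac23,\frac23]^2$.

Take $\varphi=\zeta_1(y)^3\zeta_2(w)$, supported in this square, with $\zeta_1=1$ on $[-\frac12,\frac12]$ and $\zeta_2''\le-1$ on $[-\frac14,\frac14]$. Since $|w|\zeta_1^2\le\ep\zeta_1^3+C_\ep|w|^3$, inequality \eqref{Kato} gives $\iint|h|\le C$ over $[-\frac12,\frac12]^2$.

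Fix $|y_1|\le\frac14$. Let $\psi$ be a profile for a smooth even extension of $a(y_1+\cdot,\cdot)$, and put $\tilde\psi(y,w)=\psi(y-y_1,-w)$. Because $a$ is even, $\tilde\psi_{ww}-\kappa\tilde\psi_y=0$. In \eqref{Kato} take $\varphi=\zeta\,(1-\chi(y)\tilde\psi)$. Here $\zeta$ is a product cutoff, equal to $1$ on $[-\frac13,\frac13]^2$ and supported in $(-\frac12,\frac12)^2$, and $\chi$ is a smooth nondecreasing approximation of $\mathbf 1_{\{y>y_1\}}$ supported in $\{y>y_1\}$. By \eqref{elem}, $\varphi_{ww}-\kappa\varphi_y=\kappa\chi'\zeta\tilde\psi+O(1)$. In the limit,
\[
\int_{-1/4}^0|\kappa h|(y_1,w)\,m(|w|)\,dw\le C.
\]
We use the lower bound in Proposition~\ref{growth}(i), and repeat the argument after the reflection $(y,w)\mapsto(-y,-w)$. This gives
\[
\int_{-1/4}^{1/4}|w|^{1/2}\,|f_{ww}(y_1,w)|\,dw\le C\qquad\text{for all }|y_1|\le\tfrac14 .
\]
As $f$ is bounded, it follows that $|f_w|\le C|w|^{-1/2}$. This is the estimate in $w$.

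Let $r=|y-y'|^{1/3}\le\frac1{16}$. Choose an interval $I$ of length $r$, within $2r$ of $w$ and at distance at least $r$ from $0$. Then $\int_I|f_y|\,dw\le Cr^{-3/2}$. So the mean of $|f(y,\cdot)-f(y',\cdot)|$ over $I$ is at most $Cr^{1/2}$. With the estimate in $w$, this gives the estimate in $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Normalize $\|f\|_\infty=1$. Theorem~\ref{T1} gives $|f|\le C\delta^{1/2}$. This proves the claim for two points with $|y-y'|^{1/3}+|w-w'|\ge c\,\delta(y,w)$. For closer points, rescale by $\delta(y,w)$, and apply Lemma~\ref{int} if $|w|\le y^{1/3}/32$, and (P) otherwise. In the latter case, $y=0$ is a final time if $w>0$, and an initial time with zero data if $w<0$.
\end{proof}

\section{Optimality of the hypotheses}\label{s6}
Here $d=1$ and $(y,w)=(-x,v)$.

\begin{proof}[Proof of Theorem~\ref{T4}(i)]
Let $\tilde\omega(s)=\int\omega(s\tau)J(\tau)\,d\tau$, where $J$ is a smooth probability density on $(\frac12,1)$. By concavity, $\frac12\omega\le\tilde\omega\le\omega$ and $0\le s\,\tilde\omega'\le\omega$. Put
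\[
\rho=(y^2+w^6)^{1/6},\qquad A=b=1-\tilde\omega(\rho)\,\frac w\rho .
\]
Then $|b-1|+\rho|b_w|+\rho^3|b_y|\le C\omega(\rho)$. Hence $\osc_{G_r(z)}A\le C\omega(r)$, by concavity of $\omega$, and Lemma~\ref{energy} applies.

Let $f=\psi$ be a profile for $b$. By Lemma~\ref{scale}, it attains the value $0$ continuously on $\Sigma_0\cup\Sigma_-$. By \eqref{dE},
\begin{equation}\label{dE2}
-E'(y)\ge c\int_0^1\frac{\omega(\rho)}\rho\,w^2\,h(y,w)\,h(y,-w)\,dw\ge0 .
\end{equation}
As $E$ is monotone, Lemma~\ref{cons} shows that $E(s^3)$ is comparable to $m(s)^2/s$ for all $s\le1$.

By Lemma~\ref{scale}, there is a fixed $\vartheta\in(0,1)$ such that, for $I=[\vartheta^3s^3,s^3]$,
\[
\int_Ih(y,0)\,dy=\phi(s^3)-\phi(\vartheta^3s^3)\ge cm(s).
\]
So $\|h(\cdot,0)\|_{L^2(I)}\ge cm(s)s^{-3/2}$. Lemma~\ref{energy}, used on finitely many dyadic blocks, gives
\[
\|h(\cdot,w)-h(\cdot,0)\|_{L^2(I)}\le C(|w|/s)^{1/2}\,m(s)s^{-3/2}\qquad\text{for }|w|\le\vartheta s/2 .
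\]
Therefore $\int_Ih(y,w)h(y,-w)\,dy\ge cm(s)^2s^{-3}$ for $|w|\le cs$. Inserting this into \eqref{dE2}, we get
\[
E(\vartheta^3s^3)\ge(1+c\,\omega(s))\,E(s^3).
\]
Iteration yields $m(r)^2/r\ge c\exp(c\int_r^1\omega(s)\,ds/s)$. Since $\osc_{G_r(0)}f\ge m(r)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(ii)]
Let $q\ge16$, $s_k=q^{-k}$ and $e_k=s_{k+1}^{1/2}$. The intervals
\[
J_k=[s_k-s_{k+1},\ s_k+2s_{k+1}],\qquad J_k'=[s_k+2s_{k+1},\ s_{k-1}-s_k],\qquad k\ge0,
\]
tile $(0,q-1]$. Choose a smooth $a$ with $q^{-2}\le a\le1$, such that $a(-s)=1$ on $[s_k,s_k+s_{k+1}]$ and $a(-s)=q^{-2}$ on $J_k'$. With a Brownian motion $\mathcal B$, define
\[
W_s=w+\int_0^s\sqrt{2a(t-u)}\,d\mathcal B_u,\qquad X_s=y+\int_0^sW_u\,du,
\]
and $f(t,-y,w)=\mathbb P(X_s>0\text{ for }0\le s\le t+2)$.

By the Markov property and H\"ormander's theorem, $f$ is a smooth solution for $y>0$ and $-2<t<0$. It is bounded by $\mathbb P(X_s\ge0\text{ for }0\le s\le t+2)$, which is upper semicontinuous in $(t,y,w)$. This probability vanishes when $y=0$ and $w\le0$, by Blumenthal's law and the fact that $\mathbb P(X_s<0)\ge\frac12$. So $f$ attains zero inflow data continuously.

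Start from $t_n=s_{n+1}-s_n$, $y=4e_n^3$ and $w=0$. Then $s-t_n$ runs through $J_n,J_n',\dots,J_0,J_0'$. The increment of $W$ has variance between $2e_k^2$ and $6e_k^2$ over $J_k$, and at most $2e_k^2$ over $J_k'$.

Let $\mathcal E_k$ be the event that the running increment of $W$ stays above $-e_k$ on each of $J_k$ and $J_k'$, and is at least $3e_k$ at the end of $J_k$. These events are independent. Each has probability at least an absolute constant $p>0$.

Suppose that $W\ge0$ and $X\ge4e_k^3$ at the start of $J_k$, and that $\mathcal E_k$ occurs. As $|J_k|=3e_k^2$, we have $X>0$ on $J_k$. On $J_k'$ we have $W\ge2e_k$, and $|J_k'|\ge s_{k-1}/2$. So at the end of $J_k'$,
\[
X\ge e_ks_{k-1}=q^{1/2}e_{k-1}^3\ge4e_{k-1}^3 .
\]
By induction,
\[
f(t_n,-4e_n^3,0)\ge p^{n+1}=e_n^{\,2\log(1/p)/\log q}.
\]
Choose $q$ so that this exponent is less than $\beta$, and take $z_n=(t_n,0,0)$ and $r_n=2e_n$ for large $n$.
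\end{proof}

\end{document}
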